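\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{mquestion}[mtheorem]{Question}
\newtheorem{mremark}[mtheorem]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\begin{center}
{\LARGE\textbf{Derangements in groups with several orbits\\[4pt] of the same size}}
\end{center}
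\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A permutation group with one or two orbits, all of the same size $n>1$, has a derangement. For one orbit this is due to Jordan. For two orbits it was conjectured by Ellis and Harper and proved by Anzanello and Eberhard. With more orbits there are easy counterexamples, but in these $n$ has a prime divisor smaller than the number of orbits. We show that excluding small primes does not help. There are soluble groups with five orbits of the same size and no derangement whose orders have only arbitrarily large prime divisors, and there is one with four orbits whose order is coprime to $6$. We deduce a corresponding statement about polynomials with a root modulo every integer. We also construct, for every $c\geq 3$, a group without derangements that has two nontrivial orbits of sizes $n$ and $cn$, and we prove a $k$-orbit form of the Fein--Kantor--Schacher theorem for soluble groups.
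\end{abstract}

\section{Introduction}\label{s:intro}

All groups in this paper are finite. A \emph{derangement} is a permutation that fixes no point. Jordan \cite{Jordan} showed that every transitive group of degree $n>1$ contains one, and Fein, Kantor and Schacher \cite{FKS} showed that it can be chosen to have prime-power order.

Ellis and Harper \cite{EH} conjectured that a group with two orbits of the same size $n>1$ also has a derangement. They proved this for several classes of groups, including those that are soluble or are primitive on an orbit, and Lee, Popiel and Verret \cite{LPV} dealt with further degrees. The full conjecture is now a theorem of Anzanello and Eberhard \cite{AE}, whose proof relies on the classification of normal $2$-coverings of simple groups \cite{BSW}. They show that a two-orbit group of degree greater than $2$ without derangements has an element of prime-power order with exactly one fixed point. A congruence then rules out orbits of equal size.

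What happens with $k$ orbits? For a prime $p$, the group $C_p\times C_p$ is the union of its $p+1$ subgroups of order $p$, so it acts without derangements with $p+1$ orbits of size $p$. Here the orbit size has a prime divisor less than $k$. For nilpotent groups this is unavoidable. Indeed, each point stabiliser lies in a normal subgroup whose index is a prime dividing the orbit size, and $k$ subgroups of index at least $k$ cannot cover a group when $k>1$. This suggests the following question.

\begin{mquestion}\label{q:main}
Let $G$ have $k$ orbits, each of size $n>1$, and assume that no prime divisor of $n$ is less than $k$. Must $G$ contain a derangement?
\end{mquestion}

For $k\leq2$ the condition on $n$ is empty, so a positive answer would extend the theorems of Jordan and of Anzanello and Eberhard to any number of orbits. Our main theorem gives a negative answer for every $k\geq4$. For $k\geq 5$ it shows that no lower bound at all on the prime divisors of $n$ is enough.

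\begin{mtheorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every $N$ there is a soluble permutation group $G$ that has exactly five orbits, all of the same size $n>1$, such that $G$ has no derangement and every prime divisor of $|G|$ exceeds $N$.
\item Let $q$ and $s=q^2+q+1$ be odd primes. Then there is a soluble $\{q,s\}$-group that has exactly four orbits, all of the same size $n>1$, and has no derangement.
\end{enumerate}
\end{mtheorem}

Taking $(q,s)=(5,31)$ in (ii) settles $k=4$, and repeating an orbit in (i) gives examples for all $k>5$. In the language of abstract groups, (i) says that a group can be the union of the conjugates of five proper subgroups of the same order, however large its smallest prime divisor is.

The connection between derangements and roots of polynomials (see \cite[Remark~10]{EH}) gives the following consequence.

\begin{mcorollary}\label{cor:poly}
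For every $N$ there are five monic irreducible polynomials in $\Z[X]$ of the same degree $n>1$ such that every prime divisor of $n$ exceeds $N$ and the product of the polynomials has a root modulo every positive integer.
\end{mcorollary}

We next return to two orbits. By \cite[Theorem~2]{EH}, a group with orbits of sizes $n>1$ and $cn$ has a derangement if it is primitive on the second orbit. An example with $c=3$ in \cite{EH} shows that primitivity cannot simply be dropped, while \cite{AE} shows that it can be dropped when $c=1$. Our second theorem leaves only $c=2$ undecided. It also bears on \cite[Question~4]{AE}, which asks which pairs of orbit sizes force a derangement.

\begin{mtheorem}\label{thm:ratio}
For every integer $c\geq3$ there is a soluble permutation group without derangements that has exactly two orbits, of sizes $n$ and $cn$ for some $n>1$.
\end{mtheorem}

In Theorem~\ref{thm:main}(i), every element of prime-power order fixes more than $N$ points (see Section~\ref{s:main}). To find elements with few fixed points, one must therefore allow orders that involve several primes. For soluble groups the trade-off is as follows, where $\omega(g)$ is the number of distinct primes dividing the order of $g$.

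\begin{mtheorem}\label{thm:soluble}
Let $G$ be a nontrivial soluble permutation group with $k$ orbits. Then there is $1\neq g\in G$ such that $\fix(g)+\omega(g)\leq k$.
\end{mtheorem}

A direct product of $k$ regular groups of distinct prime orders shows that the bound is sharp. We do not know whether solubility is needed. For $k=1$, the statement without it is the theorem of \cite{FKS}.

\begin{mremark}\label{rem:open}
Let us be clear about what is not proved here.
\begin{enumerate}
\item Question~\ref{q:main} remains open for $k=3$. Remark~\ref{rem:three} describes a finite computation which, if successful, would give a negative answer. The case $c=2$ of Theorem~\ref{thm:ratio} is also open.
\item We do not settle Isbell's conjecture \cite{Isbell}, which is the other main problem discussed in \cite{EH}. It concerns the orbits of a $p$-group, whereas our method depends on playing different primes against each other. For $p$-groups with few large orbits and no derangement, see Crestani and Spiga \cite{CS}.
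\end{enumerate}
\end{mremark}

We now describe the proof of Theorem~\ref{thm:main}. If $\Gamma$ acts on a module $V$ with no nontrivial element fixing a nonzero vector, then the only derangements of the affine group $V\rtimes\Gamma$ are the nonzero translations. In Section~\ref{s:prelims} we give these translations fixed points on a second orbit, whose size can be prescribed with a good deal of freedom. This requires a module that is covered by the translates of a hyperplane, with an extra nondegeneracy condition. Such coverings were studied for cyclic groups by Cameron, Ellis and Raynaud \cite{CER}.

To make all the orbits the same size we use two groups, each acting on modules whose characteristics are the prime divisors of the other. One is a Frobenius complement, and its covering module comes from the pigeonhole principle and Gauss sums. The other is a $q$-group. This is the harder case, since the characteristic is now much larger than $q$. Both are treated in Section~\ref{s:modules} and combined in Section~\ref{s:main}. Theorems~\ref{thm:ratio} and~\ref{thm:soluble} are proved in Section~\ref{s:rest}. No proof uses the classification of finite simple groups.

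\begin{notation}
Groups act on the left and modules are finite. We write $\fix(g)$ for the number of fixed points of $g$. An element is \emph{fixed-point-free} on a module if it fixes no nonzero vector. We write $\Tr$ for the trace from a finite field to its prime field.
\end{notation}

\section{Preliminaries}\label{s:prelims}

\subsection{Anchored modules}

Let $r$ be a prime and let $\Gamma$ be a group. We often use the following fact. If $\gamma\in\Gamma$ is fixed-point-free on a module $V$, then $\gamma-1$ is invertible on $V$, so every affine map $x\mapsto\gamma x+v$ has a fixed point.

\begin{definition}
An $\F_r\Gamma$-module $W$ is \emph{anchored} if there are linear maps $\tau,\lambda\colon W\to\F_r$, with $\tau\neq0$, such that for every $0\neq w\in W$ there is $\gamma\in\Gamma$ with
\[
\tau(\gamma w)=0\quad\text{and}\quad\lambda(\gamma w)\neq0 .
\]
A module is \emph{admissible} if it is a quotient of an anchored module.
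\end{definition}

An anchored module for a quotient of $\Gamma$ is also anchored for $\Gamma$. The next lemma produces many admissible modules from a single anchored one.

\begin{lemma}\label{lem:admissible}
Assume that $r$ does not divide $|\Gamma|$. Let $Y$ be an anchored $\F_r\Gamma$-module, and let $V$ be isomorphic to a submodule of the regular module $\F_r\Gamma$. Assume that some $z\in\Gamma$ is trivial on $Y$ and fixed-point-free on $V$. Then $V\oplus Y$ is anchored, so $V$ is admissible.
\end{lemma}

\begin{proof}
Let $\tau_0,\lambda_0$ be the maps for $Y$. View $V$ inside $\F_r\Gamma$ and let $\mu(v)$ be the coefficient of the identity in $v$. Set
\[
\tau(v,y)=\tau_0(y),\qquad \lambda(v,y)=\mu(v)+\lambda_0(y),
\]
and let $w=(v,y)\neq0$. If $y=0$, then any $\gamma$ with $\mu(\gamma v)\neq0$ will do. Otherwise, choose $\gamma$ with $\tau_0(\gamma y)=0\neq\lambda_0(\gamma y)$, and let $t$ be the order of $z$. Then $\tau(z^i\gamma w)=0$ for all $i$. The vector $\sum_{i<t}z^i\gamma v$ is fixed by $z$, so it is zero. Hence
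\[
\sum_{i<t}\lambda(z^i\gamma w)=t\,\lambda_0(\gamma y)\neq0,
\]
and one of the elements $z^i\gamma$ has the required property.
\end{proof}

\subsection{From modules to orbits}

\begin{proposition}\label{prop:orbit}
Let $V$ be an admissible $\F_r\Gamma$-module and let $j\geq2$. Let $u$ be a positive integer such that each prime power exactly dividing $u$ is congruent to $1$ modulo $r$. Then there exist a group $E$, a surjection $E\to V\rtimes\Gamma$ and a transitive $E$-set $K$ such that
\begin{enumerate}
\item $|K|=|\Gamma|\,r^ju$;
\item every element of $E$ whose image is a nonzero element of $V$ fixes a point of $K$;
\item the kernel of $E\to V\rtimes\Gamma$ is soluble, and every prime dividing its order divides $ru$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be a quotient of the anchored module $W$, with maps $\tau$ and $\lambda$. Let $F$ be the product of the fields whose orders are the prime powers exactly dividing $u$, and choose $\xi\in F$ with every component of multiplicative order $r$. (If $u=1$, then $F=0$.) Put $\Delta=\Z/r^j\Z\times F$. Let $\Lambda$ be the soluble group of all permutations of $\Delta$ of the form
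\[
(x,y)\mapsto(ax+b,\ \xi^ly+c),
\]
where $a,b\in\Z/r^j\Z$, $c\in F$, $l\in\F_r$ and $a\equiv1+lr\pmod{r^2}$. Sending this permutation to $(b\bmod r,\ l)$ defines a surjective homomorphism $\psi\colon\Lambda\to\F_r^2$.

An element whose image is $(0,l)$ with $l\neq0$ fixes a point of $\Delta$. Indeed, $a-1$ is then $r$ times a unit, $b$ is a multiple of $r$, and $\xi^l-1$ is a unit of $F$.

Let $\Gamma$ act on $\Lambda^\Gamma$ by $(\delta f)(\gamma)=f(\delta^{-1}\gamma)$. Then
\[
E_0=\bigl\{(w,f)\in W\times\Lambda^\Gamma \ \big|\ \psi(f(\gamma))=\bigl(\tau(\gamma^{-1}w),\lambda(\gamma^{-1}w)\bigr)\text{ for all }\gamma\in\Gamma\bigr\}
\]
is a $\Gamma$-invariant subgroup of $W\times\Lambda^\Gamma$ that projects onto $W$. Set $E=E_0\rtimes\Gamma$, with the natural map onto $V\rtimes\Gamma$. Part (iii) is clear.

The group $E$ acts on $K=\Gamma\times\Delta$ through $\Lambda\wr\Gamma$. That is, $(w,f)$ acts on $\{\gamma\}\times\Delta$ as $f(\gamma)$, and $\Gamma$ acts on the first coordinate by left multiplication. The group induced by $E_0$ on $\{1\}\times\Delta$ contains $\ker\psi$, whose orbits are the $r$ sets on which $x\bmod r$ is constant. As $\tau\neq0$, it also contains an element permuting these sets cyclically. So $E$ is transitive on $K$, and (i) holds.

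An element as in (ii) has the form $(w,f)\in E_0$ with $w\neq0$. There is $\gamma$ such that $\psi(f(\gamma))=(0,l)$ with $l\neq0$, so this element fixes a point of $\{\gamma\}\times\Delta$.
\end{proof}

\section{Two families of admissible modules}\label{s:modules}

Throughout this section $q$ is an odd prime.

\subsection{Frobenius complements}

Call a set $\pi$ of primes \emph{suitable for $q$} if one of the following holds:
\begin{itemize}
\item[(a)] $\pi=\{s\}$, where $s=q^2+q+1$;
\item[(b)] $\pi=\{p,s\}$, where $p$ divides $s-1$ and $p>q\sqrt s$.
\end{itemize}
In both cases every prime in $\pi$ exceeds $q$.

\begin{lemma}\label{lem:pigeon}
In case {\rm(a)}, the cyclic group of order $s$ has an anchored module over $\F_q$. In case {\rm(b)}, so does the subgroup $\F_s\rtimes C$ of $\mathrm{AGL}_1(s)$, where $C\leq\F_s^\times$ has order $p$.
\end{lemma}

\begin{proof}
In case (a), let $\theta\in Y=\F_{q^3}$ have order $s$, and let $\langle\theta\rangle$ act by multiplication. Put $\tau(y)=\Tr(y)$ and $\lambda(y)=\Tr(\theta y)$. The group $\langle\theta\rangle$ is transitive on the $1$-spaces of $Y$. So for $y\neq0$ the periodic sequence $\Tr(\theta^iy)$ has both zero and nonzero terms, and some zero term is followed by a nonzero one.

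In case (b), let $Y$ be the space of functions $\F_s\to\F_q$ modulo the constant functions. Put $\tau(f)=f(1)-f(0)$ and $\lambda(f)=f(2)-f(1)$. Let $f$ be nonconstant, and let $B$ be a fibre of $f$ with $|B|\geq s/q$. For $X\subseteq\F_s$ write $\widehat X(t)=\sum_{x\in X}e^{2\pi itx/s}$. The Gauss sum bound gives $|\widehat C(t)|\leq\sqrt s$ for $t\neq0$, and Parseval's identity gives $\sum_t|\widehat B(t)|^2=s|B|$. Hence the number of pairs $(b,c)\in B\times C$ with $b+c\in B$ is
\[
\frac1s\sum_{t\in\F_s}|\widehat B(t)|^2\,\widehat C(t)\ \geq\ \frac{p|B|^2}{s}-\sqrt s\,|B|\ \geq\ |B|\Bigl(\frac pq-\sqrt s\Bigr)>0 .
\]
Thus $f(b)=f(b+c)$ for some $b\in\F_s$ and $c\in C$. The progression $b,b+c,b+2c,\dots$ exhausts $\F_s$ and $f$ is not constant. So after moving $b$ along this progression we have $f(b)=f(b+c)\neq f(b+2c)$. The function $x\mapsto f(b+cx)$ lies in the orbit of $f$, and it is killed by $\tau$ but not by $\lambda$.
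\end{proof}

\begin{proposition}\label{prop:complement}
Let $\pi$ be suitable for $q$, let $\rho$ be the product of the primes in $\pi$, and let $i\geq3$. Then there exist a soluble group $\Gamma$ of order $\rho^i$ and $\F_q\Gamma$-modules $U_1,U_2,U_3$ of a common dimension $e$ such that
\begin{enumerate}
\item every nontrivial element of $\Gamma$ is fixed-point-free on $U=U_1\oplus U_2\oplus U_3$;
\item $U$ is admissible;
\item $q^e\equiv1\pmod{\rho^{i-1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), let $\Gamma=M=\langle g\rangle$ be cyclic of order $s^i$. In case (b), let $\Gamma=\langle g\rangle\rtimes\langle h\rangle$, where $g$ has order $s^i$ and $h$ has order $p^i$ and induces an automorphism of order $p$ on $\langle g\rangle$, and let $M=\langle g,h^p\rangle$. In both cases $M$ is a cyclic normal subgroup containing every element of $\Gamma$ of prime order.

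Let $d$ be the multiplicative order of $q$ modulo $|M|$. Every faithful irreducible $\F_qM$-module has dimension $d$, and the number of these modules is the index of $\langle q\rangle$ in $(\Z/|M|\Z)^\times$. This index is at least $3$. In case (a) it is at least $(s-1)/3$, since $q$ has order $3$ modulo $s$. In case (b) it is at least $p$, since the unit group contains $C_p\times C_p$.

Induce three nonisomorphic faithful irreducible $\F_qM$-modules to $\Gamma$, and call the results $U_1,U_2,U_3$. They have dimension $e=d\,|\Gamma:M|$, so (iii) holds. The restriction of $U$ to $M$ is a sum of faithful irreducible modules, so every element of $\Gamma$ of prime order is fixed-point-free on $U$. This gives (i).

The sum of the three $M$-modules embeds in $\F_qM$, so $U$ embeds in $\F_q\Gamma$. The group in Lemma~\ref{lem:pigeon} is a quotient of $\Gamma$ by a subgroup containing $g^s\neq1$. Lemma~\ref{lem:admissible}, with $z=g^s$, now gives (ii).
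\end{proof}

\subsection{An anchored module for a $q$-group}

Let $I=\Z/q^m\Z$, and let $A_0$ be the group of vectors in $\F_q^I$ whose coordinates sum to zero. Write $P_m=A_0\rtimes I$, where $I$ acts by shifting coordinates.

\begin{lemma}\label{lem:window}
Let $c\geq1$. If $m$ is sufficiently large, then there is a partition $I=\{0\}\sqcup S\sqcup T$ with the following property. For all disjoint $X,X'\subseteq I$ with $|X|+|X'|\leq c$, there is $t\in I$ such that $X\subseteq S+t$ and $X'\subseteq T+t$.
\end{lemma}

\begin{proof}
Assign each nonzero element of $I$ to $S$ or $T$ uniformly and independently. Fix $X$ and $X'$. We can greedily choose at least $(|I|-c)/c^2$ values of $t$ for which the sets $(X\cup X')-t$ avoid $0$ and are pairwise disjoint. Each of these values works with probability at least $2^{-c}$, independently of the others. There are at most $(2|I|+1)^c$ pairs $(X,X')$, so the probability that some pair fails is at most
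\[
(2|I|+1)^c\,(1-2^{-c})^{(|I|-c)/c^2}.
\]
This tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proposition}\label{prop:wreath}
Let $r\neq q$ be a prime. If $m$ is sufficiently large, then $P_m$ has an anchored module over $\F_r$.
\end{proposition}

\begin{proof}
Let $Y_0$ be the space of functions $\varphi\colon\F_q\to\F_r$ whose values sum to zero. Since $r\neq q$, every nonzero member of $Y_0$ is nonconstant. Let $Y=Y_0^I$. An element $a\in A_0$ acts on $y=(\varphi_j)_{j\in I}$ by translating the argument of $\varphi_j$ by $a_j$, and $I$ shifts the coordinates.

Take $S$ and $T$ from Lemma~\ref{lem:window} with $c=qr|Y_0|+1$, and put
\[
\tau(y)=\sum_{j\in S}\varphi_j(0),\qquad\lambda(y)=\sum_{j\in T}\varphi_j(0).
\]
Note that $\tau\neq0$, as $S$ is nonempty. As $\gamma$ runs through $P_m$, the pair $(\tau(\gamma y),\lambda(\gamma y))$ runs through the pairs
\begin{equation}\label{eq:pairs}
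\Bigl(\ \sum_{j\in S+t}\varphi_j(a_j),\ \sum_{j\in T+t}\varphi_j(a_j)\Bigr)\qquad(t\in I,\ a\in A_0).
\end{equation}
The coordinate $a_t$ occurs in neither sum, so we may choose all the other coordinates freely.

Let $y\neq0$, and fix $j_0$ with $\varphi_{j_0}\neq0$. We define sets $X$ and $X'$ as follows. Put $j_0$ in $X'$. For each $\varphi\in Y_0$, consider the indices $j\neq j_0$ with $\varphi_j=\varphi$. If there are fewer than $qr$ of them, put them all in $X'$; otherwise, put $qr$ of them in $X$. Choose $t$ with $X\subseteq S+t$ and $X'\subseteq T+t$.

For each $\varphi\in Y_0$, the number of $j\in S+t$ with $\varphi_j=\varphi$ is now either zero or at least $qr$. As $q$ and $r$ are coprime, these indices can be divided into parts of size $q$ and parts of size $r$. On a part of size $q$, let $a_j$ run through $\F_q$. On a part of size $r$, let $a_j=0$. Every part then contributes zero, so the first sum in \eqref{eq:pairs} vanishes. Finally, $j_0\in T+t$ and $\varphi_{j_0}$ is nonconstant, so we can choose the $a_j$ with $j\in T+t$ to make the second sum nonzero.
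\end{proof}

\subsection{A monomial $q$-group}

We now build an extension of $P_m$ with two actions on which all of its nontrivial elements are accounted for.

\begin{proposition}\label{prop:monomial}
Let $\pi$ be a nonempty finite set of primes not containing $q$, with product $\rho$. Let $D\leq m\leq e$ be positive integers, and assume that $P_m$ has an anchored module over $\F_r$ for every $r\in\pi$. Put $\alpha=D(q-1)q^{e+D-1}$. Then there exist a group $Q$ of order $q^{e+m+Dq^m}$, a $Q$-module $V=\bigoplus_{r\in\pi}V(r)$ and transitive $(V\rtimes Q)$-sets $\Delta_1$ and $\Delta_2$ such that
\begin{enumerate}
\item $V(r)$ is an admissible $\F_rQ$-module for each $r\in\pi$;
\item $|\Delta_1|=\rho^\alpha$ and $|\Delta_2|=q^e\rho^\alpha$;
\item every element of $V\rtimes Q$ outside $V$ fixes a point of $\Delta_1$ or of $\Delta_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The group.} Let $\zeta\in\mathbb{C}$ have order $q^{e+D}$, and let $\eta=\zeta^{q^e}$, which has order $q^D$. We use matrices over $\Z[\zeta]$ indexed by $I$. Let $A$ be the group of diagonal matrices with entries in $\langle\eta\rangle$. Let $x$ be the matrix of the cyclic shift with one of its entries $1$ replaced by $\zeta$, so that $x^{q^m}$ is the scalar $\zeta$. Put $Q=A\langle x\rangle$.

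The intersection $A\cap\langle x\rangle$ is generated by the scalar $\eta=x^{q^{m+e}}$. Hence $Q/A$ is cyclic of order $q^{m+e}$, and $|Q|$ is as stated. The normal subgroup $Q_0=A\langle x^{q^e}\rangle$ has index $q^e$, and it consists of diagonal matrices because $e\geq m$.

Modulo the scalars $\langle\zeta\rangle$, the group $Q$ is the semidirect product of $A/\langle\eta\rangle$ and $I$. The map
\[
\operatorname{diag}(\eta^{b_j})\mapsto(b_j-b_{j+1}\bmod q)_{j\in I}
\]
sends $A/\langle\eta\rangle$ onto $A_0$ and commutes with the shift. So $P_m$ is a quotient of $Q/\langle\zeta\rangle$.

For $0\leq l<D$, define a homomorphism $\chi_l\colon Q\to\langle\zeta\rangle$ by
\[
\chi_l(x^ta)=\zeta^t(\det a)^l\qquad(t\in\Z,\ a\in A).
\]
This is well defined because $m\geq D$ gives $\zeta^{q^{m+e}}=1$ and $\eta^{q^m}=1$. If $x^ta\notin Q_0$, then $q^e$ does not divide $t$, so $\zeta^t\notin\langle\eta\rangle$. Therefore
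\begin{equation}\label{eq:chi}
\chi_l(\gamma)\neq1\quad\text{for all }\gamma\in Q\setminus Q_0\text{ and all }l.
\end{equation}

\emph{The module.} Let $R=\Z[\zeta]/\rho\Z[\zeta]$, so that $|R|^D=\rho^\alpha$. If $1\neq\xi\in\langle\zeta\rangle$, then $\xi-1$ divides $q$ in $\Z[\zeta]$, so it is a unit of $R$. Let $V_1=R^D$, with $Q$ acting on the $l$th coordinate by $\chi_l$. Let $V_2$ be the sum of $D$ copies of the natural module $R^I$. Put $V=V_1\oplus V_2$, and let $V(r)$ be the $r$-primary component of $V$.

\emph{Part} (i). Extend scalars to $\overline{\F}_r$. Then $V(r)$ becomes a direct sum, over the embeddings $\sigma\colon\langle\zeta\rangle\to\overline{\F}_r^{\,\times}$, of the linear characters $\sigma\circ\chi_l$ for $0\leq l<D$ and of $D$ copies of the corresponding natural module $N_\sigma$.

The linear characters are pairwise distinct. Indeed, the value at $x$ determines $\sigma$, and then the value at $\operatorname{diag}(\eta,1,\dots,1)$ determines $l$, as $D\leq q^D$. Each $N_\sigma$ is irreducible of dimension $q^m\geq D$, since the characters of $A$ on the coordinate lines are distinct and are permuted transitively by $x$. The modules $N_\sigma$ are pairwise nonisomorphic, since they have different central characters.

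Thus no absolutely irreducible constituent of $V(r)$ has multiplicity greater than its dimension. As $r\neq q$, it follows that $V(r)$ embeds in $\F_rQ$. The element $z=x^{q^m}$ has trivial image in $P_m$. It acts as $\zeta$ on $V_2$ and as $\zeta^{q^m}\neq1$ on $V_1$, so it is fixed-point-free on $V$. Lemma~\ref{lem:admissible} gives (i).

\emph{Parts} (ii) \emph{and} (iii). Let $\Delta_1=V/V_2\cong V_1$ with the affine action. By \eqref{eq:chi}, each $\gamma\in Q\setminus Q_0$ is fixed-point-free on $V_1$, so every element $(v,\gamma)$ fixes a point of $\Delta_1$.

Let $V'$ be the sum of $V_1$ and the subgroup of $V_2$ on which the coordinate $0\in I$ vanishes in each of the $D$ copies. This subgroup is $Q_0$-invariant, and $V/V'\cong R^D$. Let $\Delta_2$ be the set of cosets of $V'\rtimes Q_0$ in $V\rtimes Q$, which has size $q^e\rho^\alpha$.

Consider $(v,\gamma)$ with $1\neq\gamma\in Q_0$. After conjugating by a power of $x$, we may assume that the diagonal entry of $\gamma$ in position $0$ is not $1$. Then $\gamma-1$ is invertible on $V/V'$, so a $V$-conjugate of $(v,\gamma)$ lies in $V'\rtimes Q_0$. Hence $(v,\gamma)$ fixes a point of $\Delta_2$.
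\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

Both parts of the theorem follow from the next result.

\begin{proposition}\label{prop:main}
Let $q$ be an odd prime and let $\pi$ be suitable for $q$. Then there is a soluble $(\pi\cup\{q\})$-group that has no derangement and has exactly $3+|\pi|$ orbits, all of the same size. This size is divisible by every prime in $\pi\cup\{q\}$.
\end{proposition}

\begin{proof}
Let $\rho$ be the product of the primes in $\pi$, and put $D=(q-1)\prod_{r\in\pi}(r-1)$. We make the following choices, in order.
\begin{itemize}
\item Choose a positive multiple $m$ of $D$ so large that Proposition~\ref{prop:wreath} applies to every $r\in\pi$.
\item Choose a positive multiple $i$ of $D$, and apply Proposition~\ref{prop:complement} to obtain $\Gamma$, $U=U_1\oplus U_2\oplus U_3$ and $e$. Since $q^e>\rho^{i-1}$, we can take $i$ so large that $e\geq m+Dq^m$.
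\item Apply Proposition~\ref{prop:monomial} to obtain $\alpha$, $Q$, $V$, $\Delta_1$ and $\Delta_2$.
\end{itemize}
Note that $D$ divides $\alpha$ and that $\alpha\geq q^e>\rho^{i-1}\geq i$. Every orbit will have size
\[
n=q^{2e}\rho^\alpha .
\]

Apply Proposition~\ref{prop:orbit} to the $\F_q\Gamma$-module $U$, with $j=2e$ and $u=\rho^{\alpha-i}$. The condition on $u$ holds because $q-1$ divides $\alpha-i$. We obtain a surjection $E\to U\rtimes\Gamma$ and a transitive $E$-set $K$ of size $\rho^iq^{2e}\rho^{\alpha-i}=n$.

Next, for each $r\in\pi$, apply Proposition~\ref{prop:orbit} to the $\F_rQ$-module $V(r)$, with
\[
j=\alpha,\qquad u=(\rho/r)^\alpha\,q^{\,e-m-Dq^m}.
\]
The condition on $u$ holds because $r-1$ divides $\alpha$, $m$ and $D$, while $q^e\equiv1\pmod r$. We obtain a surjection $E_r\to V(r)\rtimes Q$ and a transitive $E_r$-set $K_r$ of size $|Q|r^\alpha u=n$. Let $E'$ be the subgroup of $\prod_{r\in\pi}E_r$ consisting of the tuples whose entries all have the same image in $Q$. Then $E'$ maps onto each $E_r$ and onto $V\rtimes Q$.

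The group $G=E\times E'$ is a soluble $(\pi\cup\{q\})$-group. It acts transitively on each of the $3+|\pi|$ sets
\[
K,\qquad K_r\ \ (r\in\pi),\qquad \Omega_1=(U_1\oplus U_2)\times\Delta_1,\qquad \Omega_2=U_3\times\Delta_2 .
\]
In $\Omega_1$ and $\Omega_2$, the group $E$ acts affinely on the first factor and $E'$ acts on the second. We have $|\Omega_1|=q^{2e}\rho^\alpha=n$ and $|\Omega_2|=q^e\cdot q^e\rho^\alpha=n$.

Let $(g,g')\in G$. We show that it fixes a point in one of these sets. If the image of $g$ in $U\rtimes\Gamma$ is a nonzero element of $U$, then $g$ fixes a point of $K$. If the image of $g'$ in $V\rtimes Q$ is a nonzero element of $V$, then one of its components in $\bigoplus_rV(r)$ is nonzero, and $g'$ fixes a point of the corresponding $K_r$.

Assume that neither of these cases occurs. Then the image of $g$ is trivial or lies outside $U$. So $g$ fixes a point of $U_1\oplus U_2$ and a point of $U_3$, by Proposition~\ref{prop:complement}(i). Likewise, the image of $g'$ is trivial or lies outside $V$. So $g'$ fixes a point of $\Delta_1$ or $\Delta_2$, by Proposition~\ref{prop:monomial}(iii). Hence $(g,g')$ fixes a point of $\Omega_1$ or $\Omega_2$.

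The permutation group induced by $G$ on the disjoint union of the $3+|\pi|$ sets therefore has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Proposition~\ref{prop:main} with $\pi=\{s\}$. For (i), choose an odd prime $q>N$. By a theorem of Fouvry \cite{Fouvry}, there are infinitely many primes $s$ such that $s-1$ has a prime divisor $p>s^{2/3}$. Take such an $s$ with $s>q^6$. Then $p>q\sqrt s$, so $\pi=\{p,s\}$ is suitable for $q$, and Proposition~\ref{prop:main} applies.
\end{proof}

In these groups, every prime $\ell$ dividing $|G|$ also divides $n$. The number of fixed points of an $\ell$-element is therefore a positive multiple of $\ell$. This justifies the claim made before Theorem~\ref{thm:soluble}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Let $G$ be as in Theorem~\ref{thm:main}(i), and let $H_1,\dots,H_5$ be point stabilisers from the five orbits. Sonn showed that every soluble group is the Galois group of an extension of $\Q$ in which all decomposition groups are cyclic (see the proof of \cite[Theorem~2]{Sonn}). Let $L/\Q$ be such an extension for $G$. Let $f_i$ be the minimal polynomial of an algebraic integer generating the fixed field of $H_i$, so that $\deg f_i=n$.

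For each prime $\ell$, a decomposition group at $\ell$ is cyclic, so it lies in a conjugate of some $H_i$. Then $f_i$ has a root in $\Q_\ell$, and this root lies in $\Z_\ell$ because $f_i$ is monic. The Chinese Remainder Theorem completes the proof.
\end{proof}

\begin{remark}\label{rem:three}
Three orbits would suffice given distinct odd primes $q$ and $s$ such that some cyclic $s$-group has an anchored module over $\F_q$ and some cyclic $q$-group has an anchored module over $\F_s$.

To see this, let $i$ be a large multiple of $(q-1)(s-1)$. Let $U$ and $V$ be faithful irreducible modules for $C_{s^i}$ over $\F_q$ and for $C_{q^i}$ over $\F_s$, of dimensions $e$ and $e'$. For large $i$ we have $e,e'\geq i$, and both modules are admissible by Lemma~\ref{lem:admissible}. Apply Proposition~\ref{prop:orbit} to $U$ with $(j,u)=(e,s^{e'-i})$ and to $V$ with $(j,u)=(e',q^{e-i})$. This gives two orbits of size $q^es^{e'}$. As in the proof of Proposition~\ref{prop:main}, $U\times V$ serves as the third.

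A candidate is $\{q,s\}=\{7,19\}$, where one would check the modules $\F_{7^3}$ for $C_{19}$ and $\F_{19^6}$ for $C_{343}$. We have not carried out this check.
\end{remark}

\section{Proof of Theorems~\ref{thm:ratio} and~\ref{thm:soluble}}\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
We first make a general observation. Suppose that $\Gamma$ is cyclic and that $V$ is a faithful irreducible admissible $\F_r\Gamma$-module. Let $E$ and $K$ be given by Proposition~\ref{prop:orbit} with $u=1$. Then $E$ has no derangement on $V\sqcup K$. Indeed, an element whose image is a nonzero translation fixes a point of $K$, and every other element fixes a point of $V$. The two orbits have sizes $|V|$ and $|\Gamma|r^j$, where $j\geq2$ is arbitrary.

\emph{Case 1: $c=2^ab$ with $b\geq3$ odd.} Let $\theta\in\overline{\F}_2$ have order $b$, and let $\Gamma=\langle\theta\rangle$ act on $V=\F_2(\theta)$. For $v\neq0$, the sequence $\Tr(\theta^iv)$ is not identically zero, and its sum over a period is zero. The period $b$ is odd, so the sequence also has a zero term. Hence $V$ is anchored, with $\tau(v)=\Tr(v)$ and $\lambda(v)=\Tr(\theta v)$. Take $j=\dim V+a$.

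\emph{Case 2: $c=2^a$ with $a\geq3$.} Let $\theta\in\overline{\F}_3$ have order $c$, and let $\Gamma=\langle\theta\rangle$ act on $V=\F_3(\theta)$. The module $\F_9$ for $C_8$ is anchored, since $C_8$ is transitive on its nonzero vectors. If $a=3$, then this module is $V$. If $a>3$, then $V$ is admissible by Lemma~\ref{lem:admissible} with $z=\theta^8$. Take $j=\dim V$.

\emph{Case 3: $c=4$.} Here we argue directly. Let $G=P\rtimes\langle t\rangle$, where $P$ is extraspecial of order $27$ and exponent $3$, and $t$ has order $8$ and acts on $P/Z(P)$ as a Singer cycle. The involution $t^4$ inverts some noncentral element $y\in P$. The subgroups $H_1=Z(P)\langle t\rangle$ and $H_2=\langle y,t^4\rangle$ have indices $9$ and $36$. Since $G/Z(P)$ is a Frobenius group, every element outside $P$ is conjugate into $H_1$, and $H_1$ also contains $Z(P)$. The noncentral elements of $P$ form a single $G$-class, which meets $H_2$. So $G$ has no derangement on $G/H_1\sqcup G/H_2$.
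\end{proof}

Our last proof adapts the coset averaging argument of \cite[Section~2]{AE}. It uses the following standard fact (see \cite[Lemma~2.3]{EH}). If $H$ is transitive on a set and $g$ is any permutation of that set, then the elements of the coset $gH$ have on average exactly one fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
Let $G=N_0>N_1>\dots>N_t=1$ be a chief series. For $g\in G$, let $f_i(g)$ be the number of $N_i$-orbits stabilised by $g$, and let $\omega_i(g)$ be the number of primes dividing the order of $gN_i$ in $G/N_i$. We show by induction on $i$ that some $g$ satisfies
\[
f_i(g)+\omega_i(g)\leq k.
\]
For $i=0$ the identity does so.

Assume that $g$ satisfies the inequality for some $i<t$. Within each $N_i$-orbit, the group $N_i$ permutes the $N_{i+1}$-orbits transitively. So the average of $f_{i+1}$ on the coset $gN_i$ is $f_i(g)$.

If $f_{i+1}$ is not constant on this coset, choose $h\in gN_i$ with $f_{i+1}(h)\leq f_i(g)-1$. As $N_i/N_{i+1}$ has prime-power order, we have $\omega_{i+1}(h)\leq\omega_i(g)+1$.

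If $f_{i+1}$ is constant on the coset, let $h$ be the $\sigma$-part of $g$, where $\sigma$ is the set of primes dividing the order of $gN_i$. Then $h\in gN_i$, so $f_{i+1}(h)=f_i(g)$, and also $\omega_{i+1}(h)=\omega_i(g)$.

In both cases $h$ satisfies the inequality for $i+1$. For $i=t$ we obtain an element $g$ with $\fix(g)+\omega(g)\leq k$. Since $G$ is nontrivial, its degree exceeds $k$, and so $g\neq1$.
\end{proof}

\end{document}
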